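\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cant}{{}^\omega 2}
\newcommand{\coNP}{\mbox{\rm co-}NP}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\qd}[1]{\hspace*{\fill}\mbox{\bf Q.E.D.#1}\par\medskip}

\begin{document}

\title{\large\sc Exactly when $P^f=NP^f$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small\noindent We characterise the Turing invariant time bounds $f$ for
which $P^f=NP^f$ holds for infinite time Turing machines, and also those for
which $NP^f=\coNP^f$. Each equation is equivalent to a $\Sigma_1$ reflection
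property of $f$. It follows that the threshold $\Sigma^x$ in the separation
theorem of Hamkins and Welch is exact, and that it need only be reached at a
single $\Pi^1_1$ singleton.}
\end{abstract}

\section{Introduction}

Schindler \cite{S} attached deterministic and nondeterministic time classes
for infinite time Turing machines to each function $f$ from the reals to the
countable ordinals, and asked whether the two can agree. Our aim is a
necessary and sufficient condition on $f$ for this to happen.

\begin{defn}
A {\em time bound} is a function $f:\cant\to\omega_1$ with $f(x)>\omega$ for
all $x$. Let $A\subseteq\cant$.
\begin{description}
\item[(A)] $A\in P^f$ if some program decides $A$ and halts on each input $x$
before stage $f(x)$.
\item[(B)] $A\in NP^f$ if there is a program $V$, a {\em verifier} for $A$,
which halts on each input $x\oplus y$ before stage $f(x)$, and
$A=\{x\mid \exists y\ V\mbox{ accepts }x\oplus y\}$.
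\item[(C)] $A\in\coNP^f$ if the complement of $A$ is in $NP^f$.
\end{description}
\end{defn}

We use strict bounds, as in \cite{DHS}. The classes of \cite{HW}, where
halting at stage $f(x)$ is allowed, are our $P^{f+1}$ and $NP^{f+1}$. Call $f$
{\em invariant} if $f(i^\frown x)=f(x)$ for $i=0,1$, and {\em monotone} if
$x\leq_T y$ implies $f(x)\leq f(y)$. Every Turing invariant function, and so
every monotone one, is invariant.

Write $\lambda^x$ for the supremum of the halting times on input $x$, and
$\Sigma^x$ for the supremum of the ordinals accidentally writable from $x$. We
omit the superscript when $x=0$. The main theorem of Hamkins and Welch
\cite{HW} separates the two classes when $f(x)\geq\Sigma^x$ for all $x$. They
also show that it is enough to assume this for finite $x$, and they treat
bounds given by clocks. Deolalikar, Hamkins and Schindler \cite{DHS} obtain
$P^f\neq NP^f\cap\coNP^f$ for many $f$, for instance for monotone $f$ such
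that $f(0)$ is clockable and does not end a gap in the clockable ordinals. For
$f(x)=\omega_1^x+1$ they show that $NP^f=\Sigma^1_1$ and $P^f=\Delta^1_1$.
Constant bounds are studied further in \cite{C} and \cite{CSW}.

The closest work in the direction of equality is Welch's \cite{W3}, to which
the Bounding Lemma (Lemma \ref{bounding} below) is due. As we recall it, that
paper also uses the lemma to identify the deterministic and nondeterministic
classes of sets of integers at suitable admissible limits of admissibles. We
have not been able to consult its full text, and we claim no priority for
particular examples of equality. Our contribution is the following criterion,
which covers all invariant bounds and all sets of reals.

An ordinal $\alpha>\omega$ is {\em $x$-admissible} if $L_\alpha[x]\models KP$.
It is {\em $x$-recursively inaccessible} if it is also a limit of
$x$-admissibles. Formulae are in the language of set theory, and have no
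parameters other than those shown.

\begin{defn}
Let $\hat f(x)$ be the least $x$-admissible $\alpha$ with
$f(x)\leq\alpha+\omega$. A $\Sigma_1$ formula $\varphi(v)$ is {\em $f$-valid}
if $L_{\hat f(x)}[x]\models\varphi(x)$ for every real $x$. We call $f$
{\em reflective} if for every $f$-valid $\varphi$ and every $x$ there is an
$x$-admissible $\beta<\hat f(x)$ with $L_\beta[x]\models\varphi(x)$. We call
$f$ {\em strongly reflective} if in addition $\beta$ can always be chosen
below $\Sigma^x$.
\end{defn}

\begin{thm}\label{main}
Let $f$ be an invariant time bound.
\begin{description}
\item[(i)] $NP^f=\coNP^f$ if and only if $f$ is reflective.
\item[(ii)] $P^f=NP^f$ if and only if $f$ is strongly reflective.
\end{description}
The implications from right to left hold without invariance.
\end{thm}

When $f(x)\geq\lambda^x$ everywhere, $P^f$ consists of all decidable sets, and
the criterion becomes an exact form of the Hamkins--Welch theorem. A set is
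{\em co-semidecidable} if it is the set of inputs on which some program fails
to halt.

\begin{thm}\label{large}
Let $f$ be an invariant time bound with $f(x)\geq\lambda^x$ for all $x$. Then
$P^f\neq NP^f$ if and only if $\{x\mid f(x)\geq\Sigma^x\}$ has a nonempty
co-semidecidable subset.
\end{thm}

As $\lambda^x$ and $\Sigma^x$ are limit ordinals, this statement is unchanged
under the convention of \cite{HW}. The case $f(x)=\Sigma^x$ gives the
separation for all larger bounds, invariant or not, since enlarging this $f$
does not change $P^f$.

In most cases the criterion can be checked one real at a time. Call an
$x$-admissible $\alpha$ {\em $x$-reflective} if each $\Sigma_1$ statement
$\varphi(x)$ true in $L_\alpha[x]$ is true in $L_\beta[x]$ for some
$x$-admissible $\beta<\alpha$.

\begin{thm}\label{point}
Let $f$ be a time bound.
\begin{description}
\item[(i)] If $\hat f(x)$ is $x$-reflective for all $x$, then $NP^f=\coNP^f$.
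If also $f(x)<\Sigma^x$ for all $x$, then $P^f=NP^f$. In particular
$P^f=NP^f$ whenever $\lambda^x\leq f(x)<\Sigma^x$ for all $x$.
\item[(ii)] Let $f$ be invariant and let $\{a\}$ be $\Pi^1_1$. If $\hat f(a)$
is not $a$-reflective, then $NP^f\neq\coNP^f$, and so $P^f\neq NP^f$. If
$f(a)\geq\Sigma^a$, then $P^f\neq NP^f$.
\end{description}
\end{thm}

Several of the earlier separations assume something only about $f(0)$. The
next theorem is the best possible result of that form for $P^f\neq NP^f$.

\begin{thm}\label{zero}
Let $\omega<\alpha<\omega_1$, and let $\hat\alpha$ be the least admissible
ordinal above $\omega$ with $\alpha\leq\hat\alpha+\omega$. The following are
equivalent.
\begin{description}
\item[(a)] $P^f=NP^f$ for some invariant time bound $f$ with $f(0)=\alpha$.
\item[(b)] $P^f=NP^f$ for some monotone time bound $f$ with $f(0)=\alpha$.
\item[(c)] $\alpha<\Sigma$, and either $\hat\alpha$ is recursively
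inaccessible or $L_\xi\prec_{\Sigma_1}L_{\hat\alpha}$ for some
$\xi<\hat\alpha$.
\end{description}
The least such $\alpha$ is the first recursively inaccessible ordinal.
\end{thm}

\begin{cor}\label{examples}
\begin{description}
\item[(i)] There is a monotone $f$ with $P^f=NP^f$ such that $f(x)=\Sigma^x$
for all but countably many $x$.
\item[(ii)] There is a Turing invariant $f$ with $P^f\neq NP^f=\coNP^f$.
\end{description}
\end{cor}

\section{Preliminaries}

Our machines are those of \cite{HL}. There are three writable tapes, and the
head covers one cell of each. At a limit stage each cell takes the $\limsup$
of its earlier values, and the machine is in the limit state with the head on
the three leftmost cells. A computation halts at stage $\tau$ if the
instruction executed at $\tau$ is a halting one, so $\tau$ may be a limit. As
in \cite{S} and \cite{DHS} there are two halting states, accept and reject.
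Thus $P^f$ is closed under complements.

We write $\la n,x\ra$ for the real $1^n0^\frown x$, so that
$f(\la n,x\ra)=f(x)$ for invariant $f$. Note that for $x$-admissible $\beta$,
\begin{equation}\label{hat}
\beta<\hat f(x)\quad\Longleftrightarrow\quad\beta+\omega<f(x).\tag{$*$}
\end{equation}

A {\em run along} a linear order on a subset of $\omega$ is an assignment of
snapshots to its points which obeys the initial, successor and limit rules of
the machine. This is an arithmetic condition. Along a wellorder, the only run
is the true one.

We include Infinity in $KP$. A {\em model} will mean a countable
$\omega$-model of $KP$ whose wellfounded part is transitive. We write $o(M)$
for the ordinal height of that part, and call the ordinals below $o(M)$
{\em standard}.

\begin{fact}[Truncation Lemma, \cite{Bar}]\label{trunc}
If $M$ is a model and $x\in M$ is a real, then $o(M)$ is $x$-admissible and
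$L_{o(M)}[x]$ is contained in the wellfounded part of $M$.
\end{fact}

So $\Sigma_1$ statements pass upwards from $L_{o(M)}[x]$ to $M$. Also $M$
computes $L_\xi[x]$, and stage $\xi$ of any computation on input $x$,
correctly for standard $\xi$. We need four more classical results.

\begin{fact}\label{classical}
\begin{description}
\item[(i)] (Barwise completeness, \cite{Bar}) A single $\Sigma_1$ formula
defines, over every countable admissible set, the valid infinitary sentences
belonging to that set.
\item[(ii)] (Sacks \cite{Sa1}, relativised) If $\alpha$ is countable and
$x$-admissible, then $\alpha=\omega_1^z$ for some $z\geq_T x$.
\item[(iii)] (Gandy's basis theorem, see \cite{Sa2}) Every nonempty
$\Sigma^1_1(z)$ set of reals has a member $y$ with
$\omega_1^{z\oplus y}=\omega_1^z$.
\item[(iv)] (Spector--Gandy, see \cite{Sa2}) Every $\Pi^1_1$ set has the form
$\{x\mid L_{\omega_1^x}[x]\models\chi(x)\}$ with $\chi$ a $\Sigma_1$ formula.
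\end{description}
\end{fact}

\begin{fact}[\cite{HL}, \cite{W1}, \cite{W2}]\label{lzs}
The ordinals $\lambda^x<\Sigma^x$ are countable limits of $x$-admissibles, and
are monotone in $x$. The first is $x$-admissible and the second is not. We
have $L_{\lambda^x}[x]\prec_{\Sigma_1}L_{\Sigma^x}[x]$, and $\Sigma^x$ is the
least $\sigma$ such that $L_\zeta[x]\prec_{\Sigma_2}L_\sigma[x]$ for some
$\zeta$ with $\omega<\zeta<\sigma$. Every halting computation on input $x$
halts before $\lambda^x$.
\end{fact}

Let ``$\Sigma^x$ exists'' be the $\Sigma_1$ statement that there is such a
pair $\zeta<\sigma$. It holds in an admissible $L_\alpha[x]$ just when
$\alpha>\Sigma^x$. Fact \ref{lzs} also gives
\begin{equation}\label{hatsigma}
f(x)<\Sigma^x\ \Rightarrow\ \hat f(x)<\Sigma^x,\qquad
f(x)\geq\Sigma^x\ \Rightarrow\ \hat f(x)>\Sigma^x,\tag{$**$}
\end{equation}
and that $f(x)\geq\lambda^x$ implies $\hat f(x)\geq\lambda^x$.

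Our deterministic algorithms use the Theory Machine of Friedman and Welch, run
relative to the input. We need only a very coarse form of its time bound.

\begin{fact}[\cite{FW}; see also \cite{W4}, \S2.2]\label{tm}
There is a program which, on any input $x$, successively produces codes for
the levels $J_\gamma[x]$, $\gamma<\Sigma^x$, of the Jensen hierarchy, and
thereafter only repeats such codes. The code for $J_\gamma[x]$ is complete
before the least $x$-admissible ordinal above $\gamma$.
\end{fact}

\begin{lemma}\label{search}
Given $\Sigma_1$ formulae $\psi_0,\psi_1$, there is a program which halts on
$x$ just when $L_{\Sigma^x}[x]\models\psi_0(x)\vee\psi_1(x)$, and then outputs
an $i$ with $L_{\Sigma^x}[x]\models\psi_i(x)$. If $\beta<\Sigma^x$ is
$x$-admissible and $L_\beta[x]\models\psi_0(x)\vee\psi_1(x)$, it halts before
$\beta$.
\end{lemma}

\pf Simulate the Theory Machine. Each time it completes a code, pause and
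evaluate $\psi_0(x)$ and $\psi_1(x)$ in the coded structure, halting if one is
true. This is an arithmetic test and takes fewer than $\omega^\omega$ steps.
For $x$-admissible $\beta$ we have
$L_\beta[x]=\bigcup_{\gamma<\beta}J_\gamma[x]$, and
$\omega^\omega\cdot\tau<\beta$ for all $\tau<\beta$. The lemma follows. \qd{}

The next lemma is the argument of \cite{HL}, Theorem 8.8.

\begin{lemma}\label{gap}
If $\alpha$ is $z$-admissible, no computation on input $z$ halts at a stage in
$[\alpha,\alpha+\omega)$.
\end{lemma}

\pf Suppose one halts at $\alpha+n$, and let $F$ be the finite set of cells it
reads from stage $\alpha$ on. Choose $\beta_0<\alpha$ so that the cells of $F$
which are $0$ at $\alpha$ are $0$ throughout $[\beta_0,\alpha)$. Let
$\beta_{k+1}>\beta_k$ be least such that each remaining cell of $F$ shows a
$1$ somewhere in $[\beta_k,\beta_{k+1})$. By admissibility
$\beta=\sup_k\beta_k<\alpha$. The cells of $F$ have the same values at the
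limit stages $\beta$ and $\alpha$, so the computation halts at
$\beta+n<\alpha$, a contradiction. \qd{}

We need Welch's Bounding Lemma \cite{W3} relative to a real, and with finitely
many extra steps allowed. We include a proof of this form.

\begin{lemma}\label{bounding}
Let $\alpha$ be countable and $x$-admissible. If $V$ halts on every
$x\oplus y$ before $\alpha+\omega$, then there is $\gamma<\alpha$ such that
$V$ halts on every $x\oplus y$ before $\gamma$.
\end{lemma}

\pf Take $z\geq_T x$ with $\omega_1^z=\alpha$, and let $<_e$ be the relation
computed from $z$ with index $e$. Let $Q(y,e)$ say that $<_e$ is a wellorder
and that $V$ halts on $x\oplus y$ at a stage below its order type. The second
clause says that there is no non-halting run along $<_e$, so $Q$ is
$\Pi^1_1(z)$.

Suppose the $\Sigma^1_1(z)$ set $\{y\mid\neg\exists e\,Q(y,e)\}$ is nonempty.
Then it has a member $y$ with $\omega_1^{z\oplus y}=\alpha$. So $\alpha$ is
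$(x\oplus y)$-admissible, and $V$ halts on $x\oplus y$ in
$[\alpha,\alpha+\omega)$, against Lemma \ref{gap}. Hence
$\forall y\exists e\,Q(y,e)$.

If the halting times were unbounded in $\alpha$, then for linear orders $<_d$
we should have
$$<_d\mbox{ is a wellorder}\ \Longleftrightarrow\
\exists y\,\forall e\,(Q(y,e)\rightarrow{<_d}\mbox{ embeds into }{<_e}).$$
The right side is $\Sigma^1_1(z)$, whereas the set of indices of $z$-recursive
wellorders is $\Pi^1_1(z)$-complete. This is a contradiction. \qd{}

\begin{lemma}\label{formulae}
For each program $V$ there are $\Sigma_1$ formulae $h_V(v)$ and $\rho_V(v)$
such that, for all $x$ and all countable $x$-admissible $\alpha$,
\begin{align*}
L_\alpha[x]\models h_V(x)&\ \Longleftrightarrow\
\exists\gamma<\alpha\,\forall y\ (V\mbox{ halts on }x\oplus y
\mbox{ before }\gamma),\\
L_\alpha[x]\models\rho_V(x)&\ \Longleftrightarrow\
\exists\gamma<\alpha\,\forall y\ (V\mbox{ rejects }x\oplus y
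\mbox{ before }\gamma).
\end{align*}
Here $y$ ranges over all reals.
\end{lemma}

\pf Take atomic sentences $p_n$, to be read as $y(n)=1$. By recursion on
$\xi$, build infinitary Boolean combinations of them which describe the state,
the head position and each cell value at stage $\xi$ of the computation on
$x\oplus y$. (A halted machine is regarded as staying halted.) For example, if
$c_{i,\eta}$ says that cell $i$ holds $1$ at stage $\eta$, then for limit
$\xi$ we let $c_{i,\xi}$ be
$\bigwedge_{\eta<\xi}\bigvee_{\eta<\eta'<\xi}c_{i,\eta'}$. This is a
$\Sigma_1$ recursion. Hence the sentences ``$V$ halts before $\gamma$'' and
``$V$ rejects before $\gamma$'' are uniformly $\Sigma_1$ functions of $x$ and
$\gamma$ in admissible sets. Let $h_V(x)$, respectively $\rho_V(x)$, say that
for some $\gamma$ the corresponding sentence is valid, and apply Fact
\ref{classical}(i). \qd{}

\section{Describing the nondeterministic classes}

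An arbitrary bound may leave no spare steps for combining two algorithms. We
therefore first give a description of $NP^f$ which does not mention machines.
It refines the method of \cite{HW}, where a verifier guesses a model and tests
part of it for wellfoundedness. The algorithm combines the count-through of
\cite{HL} with the $\omega$-step test of a $\Pi^0_2$ condition used in
\cite{DHS}.

Let $LO$ be the set of reals coding a reflexive linear order on a subset of
$\omega$ with least element $0$. Let $WO$ be the set of wellorders in $LO$.
For $r\in LO$ let $|r|\geq1$ be the order type of its wellfounded initial
part, and put
$$t(r)=\begin{cases}\omega\cdot|r|&\mbox{if }r\in WO,\\
\omega\cdot|r|+\omega&\mbox{otherwise.}\end{cases}$$
If $r$ is isomorphic to an ordinal $\xi$ of a model $M$, then
$t(r)=\omega\cdot\xi<o(M)$ when $\xi$ is standard, and $t(r)=o(M)+\omega$ when
it is not. Call $S\subseteq\cant\times LO$ {\em $f$-bounded} if $t(r)<f(x)$
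whenever $S(x,r)$, and put
$$A(S)=\{x\mid\exists r\in WO\ S(x,r)\}.$$

\begin{prop}\label{normal}
For any time bound $f$ and any $A\subseteq\cant$ the following are equivalent.
\begin{description}
\item[(a)] $A\in NP^f$.
\item[(b)] $A=\{x\mid\exists y\ V\mbox{ accepts }x\oplus y\}$ for a program
$V$ which halts on each $x\oplus y$ at a stage $\omega\cdot\eta+n$ with
$n<\omega$ and $\omega\cdot\eta<f(x)$.
\item[(c)] $A=A(S)$ for an $f$-bounded $\Sigma^1_1$ relation $S$.
\end{description}
Moreover, given $V$ as in (b), we can choose $S$ so that whenever $S(x,r)$ and
$r\in WO$, the program $V$ accepts some $x\oplus y$ before stage
$\omega\cdot|r|+\omega$.
\end{prop}

\pf (a)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(c). Let $S(x,r)$ say that $r\in LO$ and that there are a
model $M$ containing $x$, a real $y\in M$ and an ordinal $\xi$ of $M$ such
that
$$M\models\mbox{``$V$ accepts $x\oplus y$ at a stage in
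$[\omega\cdot\xi,\omega\cdot\xi+\omega)$''}$$
and $r$ is isomorphic to $\max(1,\xi)$. This is $\Sigma^1_1$. Suppose it
holds, and let $\omega\cdot\eta+n$ be the true halting stage on $x\oplus y$.

If $\xi$ is standard then $M$ is right about the computation. So $\xi=\eta$,
the program accepts, and $t(r)=\max(\omega,\omega\cdot\eta)<f(x)$. If $\xi$ is
nonstandard then $r\notin WO$, and the true computation does not halt before
$o(M)$, which is $(x\oplus y)$-admissible. By Lemma \ref{gap},
$t(r)=o(M)+\omega\leq\omega\cdot\eta<f(x)$.

Thus $S$ is $f$-bounded, $A(S)\subseteq A$, and the last assertion of the
proposition holds. Every accepting computation belongs to a transitive model,
so $A\subseteq A(S)$.

(c)$\Rightarrow$(a). Write $S(x,r)$ as $\exists w\in\cant\,S_0(x,r,w)$ with
$S_0$ a $\Pi^0_2$ relation. Read the witness as a triple $(b,r,w)$, where $b$
is a bit. The condition
\begin{center}
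$S_0(x,r,w)$, and $b=1$ just when the field of $r$ is $\{0\}$
\end{center}
has the form $\forall n\exists m\,Q(n,m)$ with $Q$ uniformly recursive in the
input.

The machine first copies $x(0)$ to a safe place, and then uses the three
leftmost cells as a display. To {\em flash} a pattern is to write it on the
display and then restore the previous pattern. At a limit stage the display is
the bitwise maximum of the patterns shown cofinally often. The limit
instruction is:
\begin{center}
reject on $100$;\qquad accept on $010$ or $111$;\qquad continue on $000$ or
$110$.
\end{center}
Round $\xi$ occupies the stages in $[\omega\cdot\xi,\omega\cdot\xi+\omega)$.
One scratch track records permanently which elements of $r$ have been deleted,
and another carries a marker. Each finite subcomputation clears its work space
as it needs it, so nothing else left on the tape at a limit has any effect.

{\em Round $0$.} Delete $0$ and set the display to $100$. For $n=0,1,\ldots$
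in turn, search for $m$ with $Q(n,m)$. After each success flash $111$ if
$b=1$, and $110$ if $b=0$. If the condition fails, the machine rejects at
stage $\omega<f(x)$. If it holds and $b=1$, the machine accepts at stage
$\omega=t(r)$. From now on assume that it holds and $b=0$. In particular
$S(x,r)$.

{\em Round $\xi\geq1$.} If the display reads $000$, delete the marked element,
and flash $111$ if it was the numerically least undeleted element. Then,
whatever the display read, flash $110$ and set the display to $010$. Now scan
$n=0,1,\ldots$, clearing position $n$ of the marker track on reaching it. Mark
the first undeleted element of $r$ that is met. When a second undeleted
element is met, set the display to $000$. Whenever an undeleted element is met
which is $r$-below the marked one, move the marker to it and flash $100$.

We check by induction that when the scan of round $\xi$ starts, the deleted
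elements form the initial segment of $r$ of type $\xi$, and some element is
undeleted. This is so for $\xi=1$. Given it for $\xi$, there are three cases
at stage $\omega\cdot(\xi+1)$.
\begin{itemize}
\item Exactly one element is undeleted. The display reads $010$ and the
machine accepts. Here $r$ is a wellorder of type $\xi+1$.
\item There is no $r$-least undeleted element. The marker has moved infinitely
often, the display reads $100$ and the machine rejects. Here $r$ is illfounded
and $|r|=\xi$.
\item Otherwise the display reads $000$, and the only mark is on the $r$-least
undeleted element. This is deleted next, and the induction continues.
\end{itemize}
Now let $\xi$ be a limit. At stage $\omega\cdot\xi$ the first $\xi$ elements
have been deleted, and $110$ has been flashed cofinally often. If an element
$n$ remains, then each flash of $111$ accompanied the deletion of a number
below $n$. There were only finitely many of these, so the display reads $110$
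and the induction continues. If no element remains, then the numerically least
undeleted element was deleted cofinally often, so the display reads $111$ and
the machine accepts.

Hence the machine halts at stage $t(r)<f(x)$, and accepts just when $r\in WO$.
So it is a verifier for $A(S)$. \qd{}

A program witnessing $A\in P^f$ can be simulated on the even cells of the
tape, ignoring $y$, and the simulation satisfies (b). So $P^f\subseteq NP^f$
for every time bound.

Each $f$-valid formula yields a nondeterministic clock. For a $\Sigma_1$
formula $\varphi$, let $C_\varphi(x,r)$ say that $r\in LO$ is isomorphic to an
ordinal of a model $M$ with $x\in M$ and $M\models\neg\varphi(x)$. This
relation is $\Sigma^1_1$. For $f$-valid $\varphi$ put
$$\delta_\varphi(x)=\sup\{\beta\mid\beta\mbox{ is $x$-admissible and }
L_\beta[x]\models\neg\varphi(x)\}.$$
This is $0$ or a countable limit ordinal.

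\begin{lemma}\label{clock}
If $\varphi$ is $f$-valid then $C_\varphi$ is $f$-bounded, and for $r\in WO$
we have $C_\varphi(x,r)$ if and only if $|r|<\delta_\varphi(x)$.
\end{lemma}

\pf Let $M$ witness $C_\varphi(x,r)$. By Fact \ref{trunc}, $o(M)$ is
$x$-admissible and $L_{o(M)}[x]\models\neg\varphi(x)$. So $o(M)<\hat f(x)$,
and by (\ref{hat}) we get $t(r)\leq o(M)+\omega<f(x)$. If $r\in WO$ then
$|r|<o(M)\leq\delta_\varphi(x)$. Conversely, if $r\in WO$ and
$|r|<\delta_\varphi(x)$, then some $L_\beta[x]$ serves as $M$. \qd{}

\section{Collapsing the classes}

\pfof{Theorem \ref{main}, right to left}
For a $\Sigma_1$ formula $\varphi$, let $\varphi^*(x)$ be the $\Sigma_1$
statement ``some admissible $L_\beta[x]$ satisfies $\varphi(x)$''. Then $f$ is
reflective exactly when $\varphi^*$ is $f$-valid for every $f$-valid
$\varphi$.

Assume that $f$ is reflective, and let $V$ witness $A\in NP^f$. Every
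computation of $V$ on $x\oplus y$ halts before $\hat f(x)+\omega$. So $h_V$ is
$f$-valid by Lemmas \ref{bounding} and \ref{formulae}, and hence $h_V^*$ is
$f$-valid too. Lemma \ref{formulae} also gives:

\medskip\noindent
(1) {\em Let $\beta$ be countable and $x$-admissible. If
$L_\beta[x]\models\rho_V(x)$ then $x\notin A$. If
$L_\beta[x]\models h_V(x)\wedge\neg\rho_V(x)$ then $x\in A$.}

\medskip\noindent
(2) {\em The complement of $A$ is in $NP^f$.}

\medskip
\pf Let $S(x,r)$ say that $r\in LO$ is isomorphic to an ordinal $\xi>\omega$
of a model $M$ containing $x$ such that
$$M\models\neg h_V^*(x)\ \wedge\ \mbox{``}L_\xi[x]\models\rho_V(x)\mbox{''}.$$
Then $S$ is $\Sigma^1_1$ and is contained in $C_{h_V^*}$, so it is $f$-bounded
by Lemma \ref{clock}. If $S(x,r)$ and $r\in WO$, then $\xi$ is standard. So
$\rho_V(x)$ holds in the true $L_\xi[x]$, hence in every admissible level
above it, and $x\notin A$ by (1).

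Conversely let $x\notin A$, and let $M=L_\beta[x]$ be the least admissible
level satisfying $h_V(x)$. Then $M\models\neg h_V^*(x)$, and
$M\models\rho_V(x)$ by (1). The latter statement is $\Sigma_1$, so it holds in
some $L_\xi[x]$ with $\omega<\xi<\beta$. Thus $x\in A(S)$. So $A(S)$ is the
complement of $A$, and Proposition \ref{normal} applies. \qd{(2)}

This proves $NP^f=\coNP^f$. Now assume that $f$ is strongly reflective.

\medskip\noindent
(3) $A\in P^f$.

\medskip
\pf Let $\psi_0(x)$ say that some admissible $L_\beta[x]$ satisfies
$\rho_V(x)$. Let $\psi_1(x)$ say that some admissible $L_\beta[x]$ satisfies
$h_V(x)\wedge\neg\rho_V(x)$. Both are $\Sigma_1$. Run the program of Lemma
\ref{search}, accepting on output $1$ and rejecting on output $0$. By (1) any
answer it gives is correct. As $h_V^*$ is $f$-valid, for each $x$ there is an
$x$-admissible $\beta<\min(\hat f(x),\Sigma^x)$ with
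$L_\beta[x]\models h_V^*(x)$. This level satisfies $\psi_0(x)\vee\psi_1(x)$.
So the program halts before $\beta$, and $\beta<f(x)$ by (\ref{hat}).
\qd{(3)}

Thus $P^f=NP^f$. Invariance has not been used.
\qd{(Theorem \ref{main}, right to left)}

\section{Separating the classes}

\pfof{Theorem \ref{main}, left to right}
Let $f$ be invariant, assume $NP^f=\coNP^f$, and let $\varphi$ be $f$-valid.
Write $\delta(x)$ for $\delta_\varphi(x)$.

The clock $C_\varphi$ can reach any stage below $\delta(x)$, but a witness may
also make it stop early. So we diagonalise twice. The first diagonalisation
produces a clock all of whose successful runs are long. The second shows that
$f(x)$ lies beyond the next admissible ordinal after the shortest of these
runs.

\medskip\noindent
(1) {\em There is an $f$-bounded $\Sigma^1_1$ relation $R$ such that for each
$x$ some $r\in WO$ satisfies $R(x,r)$, and every such $r$ has
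$|r|\geq\delta(x)$.}

\medskip
\pf Let
$$H=\{\la e,x\ra\mid\exists y\ (\mbox{program $e$ accepts }
\la e,x\ra\oplus y\mbox{ before stage }\delta(x))\}.$$
Let $S(\la e,x\ra,r)$ say that $C_\varphi(x,r)$ holds and that, for some $y$,
program $e$ has an accepting run on $\la e,x\ra\oplus y$ along an initial
segment of $r$. This is $\Sigma^1_1$. By Lemma \ref{clock} and invariance, $S$
is $f$-bounded and $H=A(S)$. So $H\in NP^f$.

By assumption the complement of $H$ is in $NP^f$ as well. Let program $e$ be a
verifier witnessing this, and consider any $x$. If $\la e,x\ra\in H$, then $e$
accepts some $\la e,x\ra\oplus y$, and so $\la e,x\ra\notin H$. Hence
$\la e,x\ra\notin H$. It follows that $e$ accepts $\la e,x\ra\oplus y$ for some
$y$, and that it does so for no $y$ before stage $\delta(x)$.

Let $S'$ be the relation which the last assertion of Proposition \ref{normal}
gives for program $e$. Define $R(x,r)$ to mean $S'(\la e,x\ra,r)$. Then $R$ is
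$\Sigma^1_1$, it is $f$-bounded by invariance, and each of its sections
contains a wellorder. Suppose that $R(x,r)$ holds with $r\in WO$ and
$|r|<\delta(x)$. Then $|r|<\beta\leq\delta(x)$ for some $x$-admissible
$\beta$. So $e$ accepts some $\la e,x\ra\oplus y$ before stage
$\omega\cdot|r|+\omega<\delta(x)$, a contradiction. \qd{(1)}

Let $\mu(x)$ be the least $x$-admissible ordinal strictly above
$$\min\{|r|\mid r\in WO\wedge R(x,r)\}.$$
Since $\mu(x)>\delta(x)$, we have $L_{\mu(x)}[x]\models\varphi(x)$. Fix a
recursive list $\sigma_n(u,v)$ of the $\Sigma_1$ formulae in two variables,
and put
$$U=\{\la n,x\ra\mid L_{\mu(x)}[x]\models\neg\sigma_n(n,x)\}.$$
Taking $n=k$ shows:

\medskip\noindent
(2) {\em There are no $x$ and $k$ such that, for all $n$, we have
$\la n,x\ra\in U$ if and only if $L_{\mu(x)}[x]\models\sigma_k(n,x)$.}

\medskip\noindent
(3) $U\in NP^f$.

\medskip
\pf Let $T(\la n,x\ra,r)$ say that $R(x,r)$ holds and that $r$ is isomorphic
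to an ordinal of a model $M$ with $x\in M$ and $M\models\neg\sigma_n(n,x)$.
Then $T$ is $\Sigma^1_1$, and it is $f$-bounded because $R$ is and $f$ is
invariant. If $T(\la n,x\ra,r)$ holds with $r\in WO$, then $o(M)$ is an
$x$-admissible ordinal above $|r|$. So $o(M)\geq\mu(x)$, and
$\neg\sigma_n(n,x)$ passes down from $M$ to $L_{\mu(x)}[x]$. Conversely, if
$\la n,x\ra\in U$, take $M=L_{\mu(x)}[x]$ and a shortest wellorder $r$ with
$R(x,r)$. Hence $U=A(T)$. \qd{(3)}

\noindent
(4) {\em $\mu(x)<\hat f(x)$ for all $x$.}

\medskip
\pf By (3) and our assumption, some verifier $W$ witnesses that the complement
of $U$ is in $NP^f$. Suppose $\mu(x)\geq\hat f(x)$. Then for each $n$, the
program $W$ halts on every $\la n,x\ra\oplus y$ before
$f(x)\leq\mu(x)+\omega$. We have $L_{\mu(x)}[\la n,x\ra]=L_{\mu(x)}[x]$, so by
Lemma \ref{bounding} these halting times are, for each $n$, bounded below
$\mu(x)$. Lemma \ref{formulae} now gives
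$$\la n,x\ra\in U\ \Longleftrightarrow\
\forall y\,(W\mbox{ rejects }\la n,x\ra\oplus y)\ \Longleftrightarrow\
L_{\mu(x)}[x]\models\rho_W(\la n,x\ra).$$
This contradicts (2). \qd{(4)}

So $\beta=\mu(x)$ is as required for $\varphi$, and $f$ is reflective. This
proves (i).

For (ii) assume $P^f=NP^f$. Then $NP^f$ is closed under complements, so all of
the above applies. It remains to show:

\medskip\noindent
(5) {\em $\mu(x)<\lambda^x$ for all $x$.}

\medskip
\pf By (3) some program $D$ decides $U$. On input $\la n,x\ra$ it halts before
$\lambda^{\la n,x\ra}=\lambda^x$. If $\mu(x)\geq\lambda^x$, then
$\la n,x\ra\in U$ just when $L_{\mu(x)}[x]$ contains an accepting computation
of $D$ on $\la n,x\ra$. This again contradicts (2). \qd{(5)}

As $\lambda^x<\Sigma^x$, the bound $f$ is strongly reflective.
\qd{(Theorem \ref{main})}

\section{Applying the criterion}

\pfof{Theorem \ref{large}}
Here $\hat f(x)\geq\lambda^x$ for all $x$. Suppose first that a program $p$
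diverges exactly on a nonempty set $D$, and that $f(x)\geq\Sigma^x$ on $D$.
Let $\varphi(x)$ be ``$p$ halts on $x$, or $\Sigma^x$ exists''. In
$L_{\hat f(x)}[x]$ the first disjunct holds for $x\notin D$, and by
(\ref{hatsigma}) the second holds for $x\in D$. So $\varphi$ is $f$-valid. For
$x\in D$ it fails in every level below $\Sigma^x$. Thus $f$ is not strongly
reflective, and $P^f\neq NP^f$.

Conversely suppose $P^f\neq NP^f$, and let the $f$-valid formula $\varphi$
witness that $f$ is not strongly reflective. Put
$$D=\{x\mid L_{\Sigma^x}[x]\models\neg\varphi(x)\}.$$
This set is co-semidecidable by Lemma \ref{search}. If $x\notin D$, then by
Fact \ref{lzs} the statement $\varphi(x)$ holds in $L_{\lambda^x}[x]$, and so
in an admissible level below $\lambda^x\leq\min(\hat f(x),\Sigma^x)$. By the
choice of $\varphi$, therefore, $D$ is nonempty. If $x\in D$, then
$f$-validity gives $\hat f(x)>\Sigma^x$, and so $f(x)\geq\Sigma^x$ by
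(\ref{hatsigma}). \qd{(Theorem \ref{large})}

\pfof{Theorem \ref{point}}
(i) If each $\hat f(x)$ is $x$-reflective then $f$ is reflective. If also
$f(x)<\Sigma^x$ everywhere, then $f$ is strongly reflective by
(\ref{hatsigma}). Now apply Theorem \ref{main}. For the last assertion, let
$\lambda^x\leq f(x)<\Sigma^x$, so that $\lambda^x\leq\hat f(x)<\Sigma^x$. By
Fact \ref{lzs}, a $\Sigma_1$ statement about $x$ true in $L_{\hat f(x)}[x]$ is
true in an admissible level below $\lambda^x$. So $\hat f(x)$ is
$x$-reflective.

(ii) By Fact \ref{classical}(iv), take a $\Sigma_1$ formula $\chi$ such that
$x=a$ just when $L_{\omega_1^x}[x]\models\chi(x)$. Let $\nu(x)$ be the
$\Sigma_1$ statement that $\chi(x)$ fails in some admissible $L_\beta[x]$.
Then $\nu(a)$ is false in every level, while for $x\neq a$ the statement
$\nu(x)$ is true in every admissible level above $\omega_1^x$.

Suppose $f$ is reflective. Applying this to a trivially true formula gives
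$\hat f(x)>\omega_1^x$ for all $x$. So if $\psi$ is $\Sigma_1$ and
$L_{\hat f(a)}[a]\models\psi(a)$, then $\nu\vee\psi$ is $f$-valid. Hence
$\psi(a)$ holds in an admissible $L_\beta[a]$ with $\beta<\hat f(a)$. Thus
$\hat f(a)$ is $a$-reflective.

If $f$ is strongly reflective we can also take $\beta<\Sigma^a$. Then
$\psi(a)$ cannot be ``$\Sigma^a$ exists'', so that statement is false in
$L_{\hat f(a)}[a]$, and $f(a)<\Sigma^a$ by (\ref{hatsigma}). Both assertions
now follow from Theorem \ref{main}. \qd{(Theorem \ref{point})}

\pfof{Theorem \ref{zero}}
We begin by identifying the $0$-reflective ordinals.

\medskip\noindent
(1) {\em An admissible $\kappa>\omega$ is $0$-reflective if and only if it is
recursively inaccessible or $L_\xi\prec_{\Sigma_1}L_\kappa$ for some
$\xi<\kappa$.}

\medskip
\pf If $L_\xi\prec_{\Sigma_1}L_\kappa$ with $\xi<\kappa$, then $\xi$ is
admissible, because $L_\xi$ itself serves in $L_\kappa$ as a bound for any
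instance of $\Delta_0$-Collection over $L_\xi$. So either condition implies
that $\kappa$ is $0$-reflective.

Conversely let $\kappa$ be $0$-reflective, and suppose the admissibles below
$\kappa$ have supremum $\delta<\kappa$. The elements of $L_\kappa$ which are
$\Sigma_1$-definable without parameters form a $\Sigma_1$-elementary
substructure $N$. By condensation $N$ collapses to some $L_\xi$ with
$\xi\leq\kappa$. The image of an element satisfies the same $\Sigma_1$
definition in $L_\xi$, hence in $L_\kappa$. So the collapse is the identity
and $N=L_\xi$. If $\theta(v)$ is a $\Sigma_1$ definition of $b\in N$, then
$\exists v\,\theta(v)$ holds in some $L_\beta$ with $\beta\leq\delta$, and the
witness there must be $b$. Thus $\xi\leq\delta<\kappa$. \qd{(1)}

Now (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) follows from (1)
and Theorem \ref{point}(ii) with $a=0$. Assume (c). Put $f(x)=\alpha$ for
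recursive $x$, and $f(x)=\max(\alpha,\lambda^x)$ for all other $x$. Then $f$
is monotone and $f(x)<\Sigma^x$ everywhere. For recursive $x$ the admissible
levels of $L[x]$ are those of $L$, and $x$ is uniformly $\Sigma_1$-definable
in them. So $\hat f(x)=\hat\alpha$ is $x$-reflective by (1). For all other $x$
we have $\lambda^x\leq f(x)<\Sigma^x$, and we saw above that $\hat f(x)$ is
then $x$-reflective. Theorem \ref{point}(i) gives (b).

Finally let $\iota$ be the first recursively inaccessible ordinal. Then
$\hat\iota=\iota\leq\lambda<\Sigma$, so $\iota$ satisfies (c). Any $\xi$ as in
(c) is recursively inaccessible: it is admissible, and for $\eta<\xi$ the
statement ``there is an admissible above $\eta$'' passes down from
$L_{\hat\alpha}$ to $L_\xi$. So (c) implies $\hat\alpha\geq\iota$, and hence
$\alpha\geq\iota$. \qd{(Theorem \ref{zero})}

\pfof{Corollary \ref{examples}}
(i) Choose a point in each of the countably many nonempty co-semidecidable
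sets, and let $X$ be the countable set of reals recursive in one of these
points. Put $f(x)=\lambda^x$ for $x\in X$ and $f(x)=\Sigma^x$ otherwise. As
$X$ is closed downwards, $f$ is monotone. Theorem \ref{large} gives
$P^f=NP^f$.

(ii) Let $f(x)$ be the least $x$-recursively inaccessible ordinal above
$\Sigma^x$. Then $\hat f(x)=f(x)$ is $x$-reflective, so $NP^f=\coNP^f$ by
Theorem \ref{point}(i). Theorem \ref{large} gives $P^f\neq NP^f$.
\qd{(Corollary \ref{examples})}

We close by observing that invariance cannot simply be dropped from Theorem
\ref{main}. Let $g(x)=\lambda^x$, and let $f$ agree with $g$ except that
$f(0)=\Sigma$. The formula ``$x\neq0$ or $\Sigma^x$ exists'' shows that $f$ is
not reflective. But if $A=A(S)$ with $S$ an $f$-bounded $\Sigma^1_1$ relation,
then removing the section of $S$ at $0$ shows that
$A\setminus\{0\}\in NP^g=P^g$. So $A$ is decidable, and $P^f=NP^f$.

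\end{document}
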